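\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title{Determination of (unbounded) convex functions:\\ a first-order proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Daniilidis, Salas and Tapia-Garc\'ia proved that a convex function of class $\mathcal{C}^{1,1}_{\rm loc}$ on a Hilbert space is determined, up to a constant, by its slope and its Crandall-Pazy direction. Their proof uses gradient flows, generalized Hessians and a separable reduction. We replace these tools by a first-order computation in two variables and one application of Ekeland's principle. The argument extends to all proper lower semicontinuous convex functions, which proves the conjecture of those authors. More precisely, two such functions with equal slopes have a Lipschitz difference, with constant at most the distance between their Crandall-Pazy directions.
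\end{abstract}

\tableofcontents
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\section{Introduction}

Boulmezaoud, Cieutat and Daniilidis \cite{BCD} discovered that the norm of the gradient suffices to identify a convex function. If $f,g$ are convex $\mathcal{C}^2$ functions on a Hilbert space $\HH$, both bounded from below, then
\begin{equation}\label{eq:bounded}
\|\nabla f\|=\|\nabla g\|\ \text{ on }\HH\quad\implies\quad f-g\ \text{ is constant}.
\end{equation}
P\'erez-Aros, Salas and Vilches \cite{PSV} removed the smoothness assumption, using the slope $s_f(x)=\dist(0,\partial f(x))$ in place of $\|\nabla f(x)\|$. Versions in Banach spaces \cite{TZ} and for nonconvex functions on metric spaces \cite{DS,DLS,IZ} followed.

Without a lower bound, \eqref{eq:bounded} fails already for the functions $t$ and $-t$ on $\R$. Daniilidis, Salas and Tapia-Garc\'ia \cite{DST} identified the missing datum as the \emph{Crandall-Pazy direction} $p_f$, the shortest vector in the closure of the range of $\partial f$. They conjectured that proper lower semicontinuous convex functions satisfy
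\begin{equation}\label{eq:conjecture}
s_f=s_g\ \text{ on }\HH\quad\text{and}\quad p_f=p_g\quad\implies\quad f=g+c\ \text{ for some }c\in\R.
\end{equation}
Their main theorem \cite[Theorem~3.1]{DST} is \eqref{eq:conjecture} for functions of class $\mathcal{C}^{1,1}_{\rm loc}$. A separate argument \cite[Proposition~4.1]{DST} covers nonsmooth functions when $p_f$ is itself a subgradient.

The proof of their main theorem shows that, along a gradient curve of $g$, the quantity $\|\nabla f-\nabla g\|$ is nondecreasing and tends to $\|p_f-p_g\|$. The limit comes from an asymptotic analysis of the flow. The monotonicity comes from differentiating $\|\nabla f\|^2=\|\nabla g\|^2$, which is quick for $\mathcal{C}^2$ functions. In the class $\mathcal{C}^{1,1}_{\rm loc}$, this step relies on the differentiability of Lipschitz maps outside Haar-null sets, on a calculus of generalized Jacobians in infinite dimensions, and on a reduction to separable flow-invariant subspaces.

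The purpose of this note is to give a proof with no second derivatives and no flows. We work with the increments of $f-g$ between two points, by comparing
\begin{equation}\label{eq:FG}
F(x,y)=f(x)+g(y)-\delta\|x-y\|\qquad\text{and}\qquad G(x,y)=g(x)+f(y),
\end{equation}
where $\delta>0$. The key observation is that \emph{wherever $F>G$, the gradient of $F$ is strictly shorter than that of $G$}. A small descent step for $G$ therefore increases $F-G$, and Ekeland's principle yields a point where $F>G$ and $\|\nabla G\|$ is almost minimal. At such a point $\nabla f(x)$ and $\nabla g(y)$ are both close to $p_f=p_g$. But $F>G$ forces these two vectors to be more than $\delta$ apart.

Several ingredients have antecedents. Applying Ekeland's principle under a constraint on the difference of two functions with ordered slopes is the method of Ivanov and Zlateva \cite{IZ} for functions bounded from below. They also handle lower semicontinuous functions by restricting to a sublevel set of the slope, as we do in Section~\ref{sec:lsc}. Doubling the variables with a penalty in $\|x-y\|$ is a classical route to Lipschitz estimates for viscosity solutions (see, e.g., \cite{IL}). Two-point arguments based on gradient curves appear in \cite[Section~4]{DST} and, for a different question, in \cite{BDL}. What we add is the pair \eqref{eq:FG} and the observation above. No result from these works is used in our proofs.

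Theorem~\ref{thm:main} establishes \eqref{eq:conjecture} for differentiable convex functions on any Hilbert space, and so contains \cite[Theorem~3.1]{DST}. Theorem~\ref{thm:lsc} establishes \eqref{eq:conjecture} in general, in a quantitative form. We know of no earlier proof of the conjecture.

\subsection{Preliminaries}

Throughout, $\HH$ is a real Hilbert space, not necessarily separable, and $\HH\times\HH$ carries the Hilbert norm given by $\|(x,y)\|^2=\|x\|^2+\|y\|^2$. We write $\Gamma_0(\HH)$ for the set of proper lower semicontinuous convex functions $f:\HH\to\R\cup\{+\infty\}$. The slope of $f\in\Gamma_0(\HH)$ is $s_f(x)=\dist(0,\partial f(x))$, with value $+\infty$ when $\partial f(x)=\emptyset$. When $\partial f(x)\ne\emptyset$, its shortest element is denoted by $\partial^\circ f(x)$.

We use the weak form of Ekeland's principle.

\begin{theorem}[Ekeland \cite{E}]\label{thm:ekeland}
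Let $K$ be a nonempty closed subset of a Hilbert space, let $\Phi:K\to\R$ be lower semicontinuous and bounded from below, and let $\varepsilon>0$. Then some $z\in K$ satisfies $\Phi(z)-\Phi(w)\le\varepsilon\|z-w\|$ for all $w\in K$.
\end{theorem}

\section{Crandall-Pazy directions}

For $f\in\Gamma_0(\HH)$, the set $\overline{\partial f(\HH)}$ is nonempty and convex, as is the closure of the range of any maximal monotone operator on $\HH$ \cite[Th\'eor\`eme~2.2]{B}. This underlies the following definition from \cite{DST}.

\begin{definition}
The \emph{Crandall-Pazy direction} $p_f$ of $f\in\Gamma_0(\HH)$ is the projection of $0$ onto $\overline{\partial f(\HH)}$. In particular, $\|p_f\|=\inf s_f$.
\end{definition}

We need only one inequality about these vectors.

\begin{lemma}\label{lem:proj}
Let $f,g\in\Gamma_0(\HH)$, $a\in\partial f(\HH)$ and $b\in\partial g(\HH)$. Then
\[
\|a\|^2+\|b\|^2\ \ge\ \|p_f\|^2+\|p_g\|^2+\tfrac12\|(a-b)-(p_f-p_g)\|^2 .
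\]
\end{lemma}

\begin{proof}
The projection satisfies $\langle a-p_f,p_f\rangle\ge0$, so $\|a\|^2\ge\|p_f\|^2+\|a-p_f\|^2$. Likewise $\|b\|^2\ge\|p_g\|^2+\|b-p_g\|^2$. Add these inequalities and use $\|u\|^2+\|v\|^2\ge\frac12\|u-v\|^2$.
\end{proof}

\section{Main result: Determination of differentiable convex functions}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f,g:\HH\to\R$ be convex, continuous and G\^ateaux differentiable (for instance, convex and of class $\mathcal{C}^{1,1}_{\rm loc}$). Assume that
\begin{enumerate}
\item[(i)] $\|\nabla f\|=\|\nabla g\|$ on $\HH$; and
\item[(ii)] $p_f=p_g$.
\end{enumerate}
Then $f-g$ is constant.
\end{theorem}

\begin{proof}
Write $p=p_f=p_g$ and suppose that $\psi=f-g$ is not constant. Then, for some $\delta>0$, the closed set
\[
K=\big\{(x,y)\in\HH\times\HH:\ \psi(x)-\psi(y)\ge\delta\|x-y\|+\delta\big\}
\]
is nonempty. Note that $K=\{F-G\ge\delta\}$, where
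\[
F(x,y)=f(x)+g(y)-\delta\|x-y\|,\qquad G(x,y)=g(x)+f(y).
\]

\textbf{Step 1: two inequalities on $K$.} Let $z=(x,y)\in K$, so that $x\neq y$. Put
\[
a=\nabla f(x),\qquad b=\nabla g(y),\qquad e=\frac{x-y}{\|x-y\|}.
\]
By convexity, $f(x)-f(y)\le\langle a,x-y\rangle$ and $g(y)-g(x)\le\langle b,y-x\rangle$. Adding gives
\begin{equation}\label{eq:gap}
\langle a-b,e\rangle\ \ge\ \frac{\psi(x)-\psi(y)}{\|x-y\|}\ >\ \delta .
\end{equation}
We have $\nabla F(z)=(a-\delta e,\,b+\delta e)$, while (i) gives $\|\nabla G(z)\|^2=\|a\|^2+\|b\|^2$. Hence
\begin{equation}\label{eq:shorter}
\|\nabla F(z)\|^2=\|a\|^2+\|b\|^2-2\delta\big(\langle a-b,e\rangle-\delta\big)\ <\ \|\nabla G(z)\|^2 .
\end{equation}
Moreover $\|a-b\|>\delta$ by \eqref{eq:gap}, so (ii) and Lemma~\ref{lem:proj} give
\begin{equation}\label{eq:large}
\|\nabla G(z)\|^2\ >\ 2\|p\|^2+\delta^2/2 .
\end{equation}

\textbf{Step 2: Ekeland's principle.} Set $\lambda=(2\|p\|^2+\delta^2/2)^{1/2}$. The infimum of $\|\nabla G\|^2$ over $\HH\times\HH$ is $2\|p\|^2$, so some gradient $v=\nabla G(z_0)$ has $\|v\|<\lambda$. The convex function $G-\langle v,\cdot\rangle$ is minimal at $z_0$, hence bounded from below. Apply Theorem~\ref{thm:ekeland} to its restriction to $K$, with $\varepsilon=\lambda-\|v\|$. We obtain $z\in K$ such that
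\begin{equation}\label{eq:ekeland}
G(z)-G(w)\ \le\ \langle v,z-w\rangle+\varepsilon\|z-w\|\ \le\ \lambda\|z-w\|\qquad\text{for all }w\in K.
\end{equation}
Let $z_t=z-t\nabla G(z)$. By \eqref{eq:shorter} and the Cauchy-Schwarz inequality,
\[
\frac{d}{dt}\Big|_{t=0}(F-G)(z_t)=\|\nabla G(z)\|^2-\langle\nabla F(z),\nabla G(z)\rangle>0 ,
\]
so $z_t\in K$ for all small $t>0$. Take $w=z_t$ in \eqref{eq:ekeland}, divide by $t$ and let $t\downarrow0$. This gives $\|\nabla G(z)\|\le\lambda$, contradicting \eqref{eq:large}.
\end{proof}

\section{The case of lower semicontinuous functions}\label{sec:lsc}

The main theorem of \cite{DST} is now proved. In this section the same argument is used to remove all regularity assumptions, and to treat the case $p_f\ne p_g$ as well.

\begin{theorem}\label{thm:lsc}
Let $f,g\in\Gamma_0(\HH)$ satisfy $s_f=s_g$ on $\HH$. Then $\dom f=\dom g$, and $f-g$ is $\|p_f-p_g\|$-Lipschitz on this set. In particular, \eqref{eq:conjecture} holds for all $f,g\in\Gamma_0(\HH)$.
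\end{theorem}

Two changes are needed. We bound the slope on $K$ to keep this set closed, and we replace the gradient step by a proximal step. Recall from \cite{M} that for $h\in\Gamma_0(\HH)$, $z\in\HH$ and $t>0$, the function $h+\frac1{2t}\|\cdot-z\|^2$ has a unique minimizer $z_t$, the \emph{proximal point}, and that $(z-z_t)/t\in\partial h(z_t)$. The next lemma collects the standard facts we require.

\begin{lemma}\label{lem:prox}
Let $h\in\Gamma_0(\HH)$.
\begin{enumerate}
\item[(a)] For each $M\ge0$, the set $\{s_h\le M\}$ is closed and $h$ is $M$-Lipschitz on it.
\item[(b)] If $z\in\dom h$, then $h(z_t)\le h(z)$, and $z_t\to z$ as $t\downarrow0$.
\item[(c)] If $0<s_h(z)<+\infty$, then $z_t\ne z$, $s_h(z_t)\le s_h(z)$, and
\[
\lim_{t\downarrow0}\frac{h(z)-h(z_t)}{\|z-z_t\|}=s_h(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $s_h(z)<+\infty$, the subgradient inequality gives $h(z)-h(w)\le s_h(z)\|z-w\|$ for all $w$. This proves the Lipschitz bound. Now let $w_n\to z$ and $u_n\in\partial h(w_n)$ with $\|u_n\|\le M$. Along a subsequence, $u_n$ converges weakly to some $u$ with $\|u\|\le M$. Taking the lower limit in $h(w)\ge h(w_n)+\langle u_n,w-w_n\rangle$ shows that $u\in\partial h(z)$.

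(b) By minimality, $h(z_t)+\frac1{2t}\|z_t-z\|^2\le h(z)$. Since $h$ has a continuous affine minorant, there is $C>0$ with $\|z_t-z\|^2\le Ct\,(1+\|z_t-z\|)$ for all $t>0$. Hence $z_t\to z$.

(c) Put $u_t=(z-z_t)/t\in\partial h(z_t)$. As $0\notin\partial h(z)$, we have $z_t\ne z$. Furthermore,
\[
s_h(z_t)\|z-z_t\|\le\langle u_t,z-z_t\rangle\le h(z)-h(z_t)\le s_h(z)\|z-z_t\|.
\]
Divide by $\|z-z_t\|$, and note that $\liminf_{t\downarrow0}s_h(z_t)\ge s_h(z)$ by (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
Put $L=\|p_f-p_g\|$, and let $\Omega$ be the nonempty set on which $s_f=s_g$ is finite. The function $G(x,y)=g(x)+f(y)$ belongs to $\Gamma_0(\HH\times\HH)$, and $\partial G(x,y)=\partial g(x)\times\partial f(y)$. Since $s_f=s_g$, it follows that
\begin{equation}\label{eq:sG}
s_G(x,y)^2=s_f(x)^2+s_g(y)^2,\qquad \inf s_G^2=\|p_f\|^2+\|p_g\|^2 .
\end{equation}
We claim that
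\begin{equation}\label{eq:claim}
f(x)+g(y)-L\|x-y\|\le G(x,y)
\end{equation}
for all $(x,y)\in\Omega\times\Omega$. Otherwise there are $\delta>L$, $c>0$ and $M\ge0$ such that, with $F$ as in \eqref{eq:FG}, the set
\[
K=\big\{z\in\Omega\times\Omega:\ s_G(z)\le M,\ F(z)-G(z)\ge c\big\}
\]
is nonempty. If $s_G(x,y)\le M$, then $x$ and $y$ lie in $\{s_f\le M\}=\{s_g\le M\}$. By Lemma~\ref{lem:prox}(a), the restrictions of $F$ and $G$ to the closed set $\{s_G\le M\}$ are therefore finite and continuous. Thus $K$ is closed.

\textbf{Step 1: two inequalities on $K$.} Let $z=(x,y)\in K$, so that $x\ne y$. Put
\[
a=\partial^\circ f(x),\qquad b=\partial^\circ g(y),\qquad e=\frac{x-y}{\|x-y\|},\qquad \xi=(a-\delta e,\,b+\delta e).
\]
As in \eqref{eq:gap}, the subgradient inequalities give $\langle a-b,e\rangle>\delta$. By \eqref{eq:sG}, $s_G(z)^2=\|a\|^2+\|b\|^2$. The expansion in \eqref{eq:shorter} and Lemma~\ref{lem:proj} then yield
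\begin{equation}\label{eq:two}
s_G(z)>\|\xi\|\qquad\text{and}\qquad s_G(z)>\lambda:=\Big(\|p_f\|^2+\|p_g\|^2+\tfrac12(\delta-L)^2\Big)^{1/2}.
\end{equation}

\textbf{Step 2: Ekeland's principle.} By \eqref{eq:sG}, $G$ has a subgradient $v$ at some point with $\|v\|<\lambda$. Then $G-\langle v,\cdot\rangle$ is bounded from below, and Theorem~\ref{thm:ekeland} with $\varepsilon=\lambda-\|v\|$ gives $z=(x,y)\in K$ satisfying \eqref{eq:ekeland}. Let $a,b,\xi$ be the vectors of Step~1 at this point, and let $z_t$ be its proximal points for $G$. By Lemma~\ref{lem:prox}, $s_G(z_t)\le M$ and $r_t:=\|z-z_t\|>0$. Also, as $t\downarrow0$, we have $r_t\to0$ and
\begin{equation}\label{eq:dropG}
G(z)-G(z_t)=s_G(z)\,r_t+o(r_t).
\end{equation}
The subgradient inequalities for $a$ and $b$, and the Fr\'echet differentiability of the norm at $x-y\neq0$, give
\[
F(z)-F(z_t)\le\langle\xi,z-z_t\rangle+o(r_t)\le\|\xi\|\,r_t+o(r_t).
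\]
Since $\|\xi\|<s_G(z)$, we get $(F-G)(z_t)>(F-G)(z)$ for small $t>0$, and so $z_t\in K$. Now \eqref{eq:ekeland} and \eqref{eq:dropG} imply $s_G(z)\le\lambda$. This contradicts \eqref{eq:two} and proves the claim.

\textbf{Step 3: from $\Omega$ to $\HH$.} Let $z\in\dom G$. Its proximal points lie in $\Omega\times\Omega$, converge to $z$, and satisfy $G(z_t)\le G(z)$. The left-hand side of \eqref{eq:claim} is lower semicontinuous, so \eqref{eq:claim} holds at $z$. It holds trivially outside $\dom G$, hence on all of $\HH\times\HH$.

Fixing $y\in\Omega$ in \eqref{eq:claim} gives $\dom g\subset\dom f$, and fixing $x\in\Omega$ gives the reverse inclusion. For $x,y$ in the common domain, \eqref{eq:claim} reads $(f-g)(x)-(f-g)(y)\le L\|x-y\|$.
\end{proof}

\begin{remark}
The functions $f(t)=t$ and $g(t)=-t$ show that the constant $\|p_f-p_g\|$ cannot be lowered. For functions of class $\mathcal{C}^{1,1}_{\rm loc}$, the Lipschitz estimate is implicit in the monotonicity argument of \cite[Section~3]{DST}.
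\end{remark}

\textbf{Open problems:} The Hilbert structure enters our argument through Lemma~\ref{lem:proj}, the expansion \eqref{eq:shorter} and the proximal step. We do not know for which Banach spaces an analogue of Theorem~\ref{thm:lsc} holds.

\end{document}
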